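\documentclass[a4paper, 11pt, reqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\Arg}{Arg}

\newtheorem{thm}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof that Worm domains are not Gromov hyperbolic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 32F45; Secondary 32T20, 53C23}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Arosio, Dall'Ara and Fiacchi that the Kobayashi distance of a Worm domain is not Gromov hyperbolic. It uses a holomorphic bidisc, two positive pluriharmonic functions and Harnack's inequality.
\end{abstract}

\maketitle

\tableofcontents

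\section{Introduction}

Much work in several complex variables has gone into reading the Gromov hyperbolicity of the Kobayashi distance off the boundary of a smoothly bounded domain in $\C^n$.

Hyperbolicity holds under strong pseudoconvexity (Balogh--Bonk \cite{BB}), under convexity and finite type (Zimmer \cite{Zim1}), and under pseudoconvexity and finite type when $n=2$ (Fiacchi \cite{Fia}). It fails when the boundary contains an analytic disc and the domain is convex (Gaussier--Seshadri \cite{GS}) or $\C$-convex (Zimmer \cite{Zim2}). Arosio, Dall'Ara and Fiacchi \cite{ADF} asked what happens without convexity.

\begin{question}
Can a smoothly bounded, complete Kobayashi hyperbolic domain be Gromov hyperbolic and have an analytic disc in its boundary?
\end{question}

They showed that no example is to be found among the Worm domains of Diederich--Forn\ae ss \cite{DF}, nor in the larger class of {\sl Worms} over open Riemann surfaces (see Definition \ref{defworm}). This note leaves the general question aside and gives a short proof of their result, for the whole class.

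\begin{thm}[{\cite[Theorem 1]{ADF}}]\label{main}
If $W$ is a Worm, then $(W,k_W)$ is not Gromov hyperbolic.
\end{thm}

The proof in \cite{ADF}, the only earlier one that we know of, rescales $W$ to a half-plane bundle and proves by normal families that the Kobayashi distances converge. It then finds fat quasigeodesic triangles in the bundle, using completeness, peak functions and localization. Here we stay inside $W$ and write down four points that violate Gromov's inequality. They lie on an explicit bidisc, which bounds four of their six mutual distances from above. Harnack's inequality, applied to two explicit positive pluriharmonic functions on $W$, bounds the other two from below. Because these functions are defined on all of $W$, no limit domain, localization or geodesic is needed.

Several ingredients are borrowed. The idea of looking for a product near the edge of the Riemann surface in $\partial W$ comes from \cite{ADF}. Our bidisc is a piece of the local trivialization used there, shrunk by Barrett's scaling \cite{Barrett}. Holomorphic logarithms and powers of the fiber variable are familiar from work on the Bergman projection of worm domains, see \cite{Kis, Barrett, KPS}. Direct four-point tests for the Kobayashi distance appear in Nikolov--Thomas--Trybu\l a \cite{NTT}. Edigarian \cite{Edi} uses a cross of four points on a bidisc for a finite type domain in $\C^3$, with one diagonal estimated by localization. What we add is the use of the two functions of Lemma \ref{functions} to estimate both diagonals.

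\section{Gromov hyperbolicity and Kobayashi distance -- Basic facts}

\begin{dfn}
A metric space $(X,d)$ is {\sl Gromov hyperbolic} if there is $\delta\geq 0$ such that, for all $x,y,p,q\in X$,
\begin{equation}\label{fourpoint}
d(x,y)+d(p,q)\leq \max\{d(x,p)+d(y,q),\ d(x,q)+d(y,p)\}+2\delta .
\end{equation}
\end{dfn}

This is the inequality $(x|y)_q\geq\min\{(x|p)_q,(y|p)_q\}-\delta$ used in \cite{ADF}, with the Gromov products $(x|y)_q=\frac12[d(x,q)+d(y,q)-d(x,y)]$ written out.

Let $\D$ be the unit disc, with Poincar\'e distance $k_\D(0,s)=\frac12\log\frac{1+|s|}{1-|s|}$. The Kobayashi pseudodistance $k_M(x,y)$ of a connected complex manifold $M$ is the infimum of $\sum_i k_\D(0,s_i)$ over all finite chains of holomorphic maps $f_i\colon\D\to M$ and points $s_i\in\D$ with $f_1(0)=x$, $f_i(s_i)=f_{i+1}(0)$ and last point $f_m(s_m)=y$. Holomorphic maps do not increase it, and on a product of two discs it is the maximum of the distances in the factors \cite[Theorem 3.1.9]{Kob}.

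Our lower bounds come from the following well-known form of Harnack's inequality (cf.~\cite{Chi}).

\begin{lem}\label{harnack}
If $u$ is a positive pluriharmonic function on $M$, then
\[
k_M(x,y)\geq \frac12\log\frac{u(x)}{u(y)},\qquad x,y\in M.
\]
\end{lem}

\begin{proof}
If $f\colon\D\to M$ is holomorphic, then $u\circ f$ is positive and harmonic, so Harnack's inequality gives $\frac12\log\frac{u(f(0))}{u(f(s))}\leq k_\D(0,s)$ for $s\in\D$. Add these inequalities along a chain from $x$ to $y$ and take the infimum.
\end{proof}

\section{Worms and their pluriharmonic functions}

We recall the setting of \cite{ADF}. Let $I=[a,b]$, with $a<b$, lie in the interior of a compact interval $J$. Let $\eta\colon\R\to[0,+\infty)$ be a smooth function with $\{\eta\leq1\}=J$, which is zero on $I$, and real-analytic with $\eta''>0$ outside $I$. In particular, $\eta$ is positive and increasing on $(b,+\infty)$.

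\begin{dfn}[Worms]\label{defworm}
Let $Y$ be an open Riemann surface. Let $\theta\colon Y\to\R$ be harmonic, with $\theta^{-1}(J)$ compact and with no critical point in $\theta^{-1}(\partial I\cup\partial J)$. A {\sl Worm} is a nonempty domain of the form
\[
W:=\{(z,w)\in Y\times\C\colon |w-e^{i\theta(z)}|^2<1-\eta(\theta(z))\}.
\]
\end{dfn}

The Diederich--Forn\ae ss domains are obtained for $Y=\C^*$ and $\theta=\log|z|^2$.

We regard $\theta$ and $w$ as functions on $W$. There $\theta$ takes values in $J$, and so it is bounded. Expanding the square, the inequality defining $W$ becomes
\begin{equation}\label{worm}
|w|^2+\eta(\theta)<2\Re(we^{-i\theta}).
\end{equation}
Hence $we^{-i\theta}$ lies in the right half-plane, and we can define on $W$ the continuous function
\[
\alpha:=\Arg(we^{-i\theta})\in(-\pi/2,\pi/2).
\]

The functions we would like to use in Lemma \ref{harnack} are $b-\theta$ and $\pi/2-\alpha$. The first one changes sign on $W$, but this can be repaired by a correction that is small when $w$ is small.

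\begin{lem}\label{functions}
There exist $\kappa>0$ and a pluriharmonic function $h$ on $W$, with $0<h\leq|w|^\kappa$, such that the following holds. For every $\tau>0$ there is $C>0$ for which
\[
u_1:=b-\theta+\tau+Ch\qquad\text{and}\qquad u_2:=\frac{\pi}{2}-\alpha
\]
are positive and pluriharmonic on $W$.
\end{lem}

\begin{proof}
The function $L:=\log|w|+i(\theta+\alpha)$ is continuous on $W$ and satisfies $e^L=w$, so it is holomorphic. Thus $\alpha=\Im L-\theta$ is pluriharmonic, which proves the claim about $u_2$.

Since $\theta+\alpha$ is bounded, we can fix $\kappa>0$ with $\kappa|\theta+\alpha|\leq\pi/3$ on $W$. The pluriharmonic function
\[
h:=\Re\, e^{\kappa L}=|w|^\kappa\cos\big(\kappa(\theta+\alpha)\big)
\]
then satisfies $0<\frac12|w|^\kappa\leq h\leq|w|^\kappa$. Where $\theta\leq b+\tau$, we have $u_1\geq Ch>0$ for any $C>0$. Where $\theta>b+\tau$, inequality \eqref{worm} gives
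\[
2|w|>\eta(\theta)\geq\eta(b+\tau)>0,
\]
so $h$ is bounded below there by a positive constant. As $\theta$ is bounded, $u_1$ is positive there too once $C$ is large.
\end{proof}

\section{A bidisc and proof of main theorem}

We now map a bidisc into $W$ so that $u_1$ and $u_2$ are almost the real parts of its two coordinates. For $r>0$ let $\Delta_r:=\{\zeta\in\C\colon|\zeta-r|<r\}$.

\begin{prop}\label{bidisc}
Let $W$ be a Worm. There exists $r>0$ such that, for every $\tau\in(0,r]$, there are a holomorphic map $\Phi\colon\Delta_r\times\Delta_r\to W$ and positive pluriharmonic functions $u_1,u_2$ on $W$ with
\begin{equation}\label{almost}
\Re\zeta_j\leq u_j(\Phi(\zeta_1,\zeta_2))\leq\Re\zeta_j+2\tau,\qquad j=1,2.
\end{equation}
\end{prop}

\begin{proof}
Since $\theta^{-1}(J)$ is nonempty and compact while $Y$ is not compact, the harmonic function $\theta$ is nonconstant, hence open. The nonempty set $\theta(Y)\cap J=\theta(\theta^{-1}(J))$ is therefore both open and closed in $J$, and so equals $J$. Pick $z_0\in Y$ with $\theta(z_0)=b$. As $z_0$ is not a critical point, $b-\theta$ is the real part of a holomorphic coordinate centered at $z_0$. Inverting this coordinate, we get $r>0$ with $2r<\min\{1,b-a\}$ and a holomorphic map $\phi\colon\Delta_r\to Y$ such that
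\[
\theta(\phi(\zeta))=b-\Re\zeta\in I,\qquad \zeta\in\Delta_r.
\]

Given $\tau\in(0,r]$, take $\kappa,h,C,u_1,u_2$ from Lemma \ref{functions}. Choose $\epsilon>0$ with $3\epsilon<2\sin\tau$ and $C(3\epsilon)^\kappa\leq\tau$, and set
\[
\Phi(\zeta_1,\zeta_2):=\Big(\phi(\zeta_1),\ \epsilon\, e^{i(b+\pi/2-\tau-\zeta_1-\zeta_2)}\Big).
\]
At the point $(z,w)=\Phi(\zeta_1,\zeta_2)$ we have $\eta(\theta)=0$ and
\[
0<|w|=\epsilon\, e^{\Im\zeta_1+\Im\zeta_2}<3\epsilon,\qquad we^{-i\theta}=|w|\,e^{i(\pi/2-\tau-\Re\zeta_2)}.
\]
So \eqref{worm} reads $|w|<2\sin(\tau+\Re\zeta_2)$. This holds by the choice of $\epsilon$, because $\tau<\tau+\Re\zeta_2<3r<\pi/2$. Thus $\Phi$ takes values in $W$. Finally,
\[
u_1\circ\Phi=\Re\zeta_1+\tau+C\,h\circ\Phi,\qquad u_2\circ\Phi=\Re\zeta_2+\tau,
\]
and $0<C\,h\circ\Phi\leq C(3\epsilon)^\kappa\leq\tau$, which gives \eqref{almost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
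Let $t\in(0,1)$. Apply Proposition \ref{bidisc} with $\tau=rt^2$, and consider the points
\[
x:=\Phi(r,rt),\quad y:=\Phi(rt^2,rt),\quad p:=\Phi(rt,r),\quad q:=\Phi(rt,rt^2).
\]
By \eqref{almost}, $u_1(x)$ and $u_2(p)$ are at least $r$, while $u_1(y)$ and $u_2(q)$ are at most $3rt^2$. Lemma \ref{harnack} yields
\[
k_W(x,y),\ k_W(p,q)\ \geq\ \frac12\log\frac{1}{3t^2}.
\]
On the other hand, for $0<s\leq1$,
\[
k_{\Delta_r}(rs,rst)=k_\D(1-s,1-st)=\frac12\log\frac{2-st}{t(2-s)}\leq\frac12\log\frac2t .
\]
In passing from $x$ or $y$ to $p$ or $q$, each of the two arguments of $\Phi$ moves between $r$ and $rt$, or between $rt$ and $rt^2$. Since $\Phi$ does not increase distances,
\[
k_W(x,p),\ k_W(x,q),\ k_W(y,p),\ k_W(y,q)\ \leq\ \frac12\log\frac2t .
\]
If $k_W$ satisfied \eqref{fourpoint} for some $\delta$, we would obtain
\[
\log\frac{1}{3t^2}\leq\log\frac2t+2\delta,
\]
that is, $1\leq 6e^{2\delta}t$. This is false for small $t$.
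\end{proof}

\begin{rmk}
The argument makes no use of the smoothness or pseudoconvexity of $\partial W$, or of the completeness of $k_W$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ADF} L. Arosio, G. M. Dall'Ara, M. Fiacchi, \emph{Worm domains are not Gromov hyperbolic}, J. Geom. Anal. 33 (2023), doi:10.1007/s12220-023-01320-y; arXiv:2208.02062.

\bibitem{BB} Z. M. Balogh, M. Bonk, \emph{Gromov hyperbolicity and the Kobayashi metric on strictly pseudoconvex domains}, Comment. Math. Helv. 75 (2000), 504--533.

\bibitem{Barrett} D. E. Barrett, \emph{Behavior of the Bergman projection on the Diederich--Forn\ae ss worm}, Acta Math. 168 (1992), 1--10.

\bibitem{Chi} E. M. Chirka, \emph{Harnack inequalities, Kobayashi distances and holomorphic motions}, arXiv:1204.0691 (2012).

\bibitem{DF} K. Diederich, J. E. Forn\ae ss, \emph{Pseudoconvex domains: an example with nontrivial Nebenh\"ulle}, Math. Ann. 225 (1977), 275--292.

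\bibitem{Edi} A. Edigarian, \emph{Non-comparable invariant metrics and failure of Gromov hyperbolicity on a real-analytic pseudoconvex domain}, arXiv:2610.36124 (2026).

\bibitem{Fia} M. Fiacchi, \emph{Gromov hyperbolicity of pseudoconvex finite type domains in $\C^2$}, Math. Ann. 382 (2022), 37--68.

\bibitem{GS} H. Gaussier, H. Seshadri, \emph{On the Gromov hyperbolicity of convex domains in $\C^n$}, Comput. Methods Funct. Theory 18 (2018), 617--641.

\bibitem{Kis} C. O. Kiselman, \emph{A study of the Bergman projection in certain Hartogs domains}, Proc. Sympos. Pure Math. 52, Part 3 (1991), 219--231.

\bibitem{Kob} S. Kobayashi, \emph{Hyperbolic complex spaces}, Grundlehren Math. Wiss. 318, Springer, 1998.

\bibitem{KPS} S. G. Krantz, M. M. Peloso, C. Stoppato, \emph{Bergman kernel and projection on the unbounded Diederich--Forn\ae ss worm domain}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 1153--1183.

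\bibitem{NTT} N. Nikolov, P. J. Thomas, M. Trybu\l a, \emph{Gromov (non-)hyperbolicity of certain domains in $\C^n$}, Forum Math. 28 (2016), 783--794.

\bibitem{Zim1} A. M. Zimmer, \emph{Gromov hyperbolicity and the Kobayashi metric on convex domains of finite type}, Math. Ann. 365 (2016), 1425--1498.

\bibitem{Zim2} A. M. Zimmer, \emph{Gromov hyperbolicity, the Kobayashi metric, and $\C$-convex sets}, Trans. Amer. Math. Soc. 369 (2017), 8437--8456.

\end{thebibliography}

\end{document}
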